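# Quadruple points of loops of immersions, without the h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowik proved that a generic loop of immersions of a closed surface in $\mathbb R^3$ has an even number of quadruple points. We give a short proof that uses only transversality and elementary facts about $SO_3=\mathbb RP^3$. It needs neither the Smale–Hirsch theorem nor sphere eversions. The same method recovers Nowik's two extensions to other 3-manifolds.

## 1. Introduction

Throughout, $F$ is a closed surface, possibly disconnected or non-orientable, $S^1=\mathbb R/\mathbb Z$, and maps are smooth. Let $f_t:F\to M$, $t\in S^1$, be a loop of immersions into a 3-manifold. A *quadruple point* is a time $t$ together with a set of four points of $F$ having the same image under $f_t$. Call the loop *generic* if

- $f_0$ is self-transverse, and
- the map $(x_1,\dots,x_4,t)\mapsto(f_t(x_1),\dots,f_t(x_4))$, restricted to distinct $x_i$, is transverse to the diagonal $M\subset M^4$.

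Every closed generic regular homotopy in the sense of [N1] gives such a loop, after reparametrizing time to make it stationary near $t=0$. Let $q(f)\in\mathbb Z/2$ be the parity of the number of quadruple points. The main theorem of [N1], which answers a question of Goryunov [G], is the following.

**Theorem 1 (Nowik).** *Every generic loop of immersions $f_t:F\to\mathbb R^3$ has $q(f)=0$.*

Nowik also proved two extensions.

**Theorem 2 (Nowik).** *A generic loop of immersions $f_t:F\to M$ has $q(f)=0$ in each of the following cases.*

*(a) $\pi_2M=\pi_3M=0$, and the loop is stationary on a disc in each component of $F$.*

*(b) $M$ is orientable and irreducible, $\pi_3M=0$, $F$ is orientable, and $f_0$ is regularly homotopic to an embedding.*

**Previous proofs.** Max and Banchoff [MB] proved Theorem 1 for the sphere by analysing an explicit eversion. Hughes [Hu] gave a shorter treatment of eversions, using Smale's classification of immersions $S^3\to\mathbb R^4$. Freedman [F] identified the parity of the quadruple points of an oriented 3-manifold immersed in $S^4$ with the stable Hopf invariant.

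For general $F$, the shortest route I know is Nowik's, in the form it takes in [N2] and [N3, §2]. By the Smale–Hirsch theorem, the fundamental group of the space of immersions of a connected surface is generated by a rigid rotation and a loop supported in a disc. The second generator is transplanted from the sphere. The sphere then needs its own argument, which in [N1, §2] doubles an eversion supplied by Smale's theorem.

**What is new.** The statements are Nowik's, and the contribution here is the proof. We write $q$ as the degree of an explicit proper map that depends, up to a bounded error, only on the differentials $df_t$. We may therefore deform the differentials freely, without realizing them by immersions. This turns $q$ into the mod 2 degree of a map $Z\times S^1\to\mathbb RP^3$ that is null-homotopic on the circles, where $Z$ is a closed surface. Such a degree is zero.

There is no h-principle, no computation of the fundamental group of a space of immersions, and no separate treatment of the sphere. Section 2 is the whole proof of Theorem 1. Section 3 is a supplement that derives Theorem 2, also without the h-principle.

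**Borrowed ideas.** Counting multiple points equivariantly on configuration spaces is standard; see for example [Sa]. Our properness estimate is in the spirit of Shub's lemma on central configurations [Sh]. The general position argument in Step 3 corresponds to Nowik's use of $\pi_2SO_3=0$. The cup product in $\mathbb RP^3$ also appears, for a different purpose, in [N1, §2].

## 2. Proof of Theorem 1

Embed $F$ in some $\mathbb R^k$. Let $X\subset F^4$ be the 8-manifold of quadruples of distinct points, and let
$$W=\Big\{w\in(\mathbb R^3)^4:\ \sum w_i=0\Big\}\cong\mathbb R^9 .$$
Write $[w_i]$ for the orthogonal projection of $(w_1,\dots,w_4)$ to $W$, obtained by subtracting the mean. The group $S_4$ permutes indices and acts freely on $X$. "Equivariant" refers to this action.

An equivariant map $\Phi:X\times S^1\to W$ is a section of a rank 9 vector bundle over the 9-manifold $(X/S_4)\times S^1$. It is proper if $|\Phi|\to\infty$ as $\min_{i\ne j}|x_i-x_j|\to0$. In that case, make it transverse to $0$ by a bounded equivariant perturbation, and let $\deg\Phi\in\mathbb Z/2$ count the orbits of zeros.

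A compact 1-manifold has an even number of boundary points. So, as usual, $\deg\Phi$ is well defined and invariant under proper equivariant homotopies. In particular, *adding a bounded equivariant map does not change the degree*.

### Step 1. The count is a degree

Define $b:X\times S^1\to W$ by
$$b_i(x,t)=\sum_{j\ne i}\frac{f_t(x_i)-f_t(x_j)}{|x_i-x_j|^2}.$$
For every $w\in(\mathbb R^3)^4$,
$$\langle b,w\rangle=\sum_{i<j}\frac{\langle f_t(x_i)-f_t(x_j),\,w_i-w_j\rangle}{|x_i-x_j|^2}.\tag{1}$$

The map $b$ is proper. To see this, let $(x,t)$ run through a sequence with $x\to p\in F^4\setminus X$, and put $w_i=f_t(x_i)-f_t(p_i)$. Then $w\to0$, and the terms of (1) with $p_i\ne p_j$ tend to $0$. The terms with $p_i=p_j$ equal $|f_t(x_i)-f_t(x_j)|^2/|x_i-x_j|^2$. They eventually exceed a positive constant, because the $f_t$ form a compact family of immersions. Hence $|b|\to\infty$.

We have $b=L(x)[f_t(x_i)]$, where
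$$(Lw)_i=\sum_{j\ne i}\frac{w_i-w_j}{|x_i-x_j|^2},\qquad \langle Lw,w\rangle=\sum_{i<j}\frac{|w_i-w_j|^2}{|x_i-x_j|^2}.$$
Thus $L$ is invertible on $W$. The orbits of zeros of $b$ are therefore the quadruple points, and they are transverse by genericity. So
$$q(f)=\deg b .$$

Translating the image of one component of $F$ by a constant vector changes $b$ by a bounded map. We can thus move the components apart so that they never meet, which shows that $q$ is additive over components. From now on we assume that $F$ is connected.

### Step 2. Only the differential matters

Put
$$c(x)=b(x,0),\qquad y(x)=[f_0(x_i)].$$
Let $A(p,t)\in GL_3^+$ be the unique matrix of positive determinant that satisfies $A\,df_0=df_t$ at $p$ and takes unit normals to unit normals. No orientation of $F$ is needed here. Taylor's formula gives
$$f_t(x_i)-f_t(x_j)=A(x_i,t)\big(f_0(x_i)-f_0(x_j)\big)+O(|x_i-x_j|^2).$$
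Hence $b-[A(x_i,t)c_i]$ is bounded, and Theorem 1 follows from the next statement.

**Proposition 3.** *Let $F$ be connected and $f_0:F\to\mathbb R^3$ a self-transverse immersion. For every $A:F\times S^1\to GL_3^+$ with $A(\cdot,0)=I$, the map $[A(x_i,t)c_i]$ is proper and has degree $0$.*

To prove it, we allow each matrix to depend on the whole configuration $x$.

**Lemma 4.** *Let $T$ be a compact manifold and $(A_1,\dots,A_4):F^4\times T\to(GL_3)^4$ an equivariant map. Then, on $X\times T$, the map $[A_ic_i]$ is proper and the function $\langle[A_ic_i],y\rangle$ is bounded.*

*Proof.* Any equivariant $w:F^4\times T\to(\mathbb R^3)^4$ satisfies $w_i-w_j=O(|x_i-x_j|)$, since $w$ is Lipschitz and exchanging $x_i,x_j$ exchanges $w_i,w_j$. By (1), $\langle c,w\rangle$ is then bounded.

Taking $w_i=A_i^{\mathsf T}y_i$ gives the second claim. Taking $w_i=A_i^{\mathsf T}e$ for constant vectors $e$ shows that $\sum A_ic_i$ is bounded. So $[A_ic_i]$ differs by a bounded map from $(A_1c_1,\dots,A_4c_4)$, which is proper because $c$ is. ∎

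With $T=S^1\times[0,1]$, the lemma shows that $\deg[A_ic_i]$ is unchanged by equivariant homotopies of $(A_i)$. We start from $A_i=A(x_i,t)$.

### Step 3. Making the four matrices agree where $y$ is small

Fix $p_0\in F$ and replace $A(p,t)$ by $A(p_0,t)^{-1}A(p,t)$. This multiplies our map by an invertible matrix, so it preserves the degree. Now $A=I$ on $F\times\{0\}$ and on $\{p_0\}\times S^1$, so $A$ is trivial on $\pi_1$. After the Gram–Schmidt deformation we can therefore write $A=\rho\circ u$, where $u:F\times S^1\to S^3$ and $\rho:S^3\to SO_3$ is the double cover.

Let $\Sigma\subset F$ be the set of multiple points of $f_0$. It is the image of a compact 1-manifold, so $u(\Sigma\times S^1)$ misses a small ball in $S^3$. Compose $u$ with a map $S^3\to S^3$ that is homotopic to the identity and constant outside this ball. This makes $u$ constant on $\Sigma\times S^1$.

If $x\in F^4$ and $y(x)=0$, then the $x_i$ either all coincide or all lie in $\Sigma$. In both cases the four vectors $u(x_i,t)\in S^3$ are equal. By compactness there is $\varepsilon>0$ such that they have positive pairwise inner products whenever $|y(x)|\le2\varepsilon$.

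Let $\chi:F^4\to[0,1]$ be a symmetric function equal to $1$ where $|y|\le\varepsilon$ and to $0$ where $|y|\ge2\varepsilon$. The vectors
$$(1-s\chi)\,u(x_i,t)+s\chi\sum_j u(x_j,t),\qquad 0\le s\le1,$$
never vanish. Normalizing them and applying $\rho$ gives an equivariant homotopy of $(A_i)$. At its end,
$$A_1=A_2=A_3=A_4=:B(x,t)\quad\text{on } U\times S^1,\qquad U=\{x\in X:|y(x)|<\varepsilon\}.$$
The map $B:U\times S^1\to SO_3$ is symmetric in $x$ and lifts to $S^3$.

### Step 4. The degree is even

For $g,h\in SO_3$, a constant $R$, and an equivariant map $\eta:X\times SO_3\to W$ with $|\eta|\le1$, put
$$\sigma(x,g)=[g\,c_i]+Ry+\eta(x,g),$$
$$\Phi_h(x,t)=[hA_ic_i]+Ry+\tfrac14\sum_i\eta(x,hA_i).$$
The added terms are bounded and $SO_3$ is connected, so $\deg\Phi_h=\deg[A_ic_i]$ for every $h$.

By Lemma 4, both $\langle\sigma,y\rangle$ and $\langle\Phi_h,y\rangle$ are at least $R|y|^2-|y|-C$, with $C$ independent of $h,R,\eta$. Fix $R$ with $R\varepsilon^2>C+\varepsilon$. Then all zeros of $\sigma$ and of $\Phi_h$ have $x\in U$. For $x\in U$,
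$$\Phi_h(x,t)=\sigma\big(x,hB(x,t)\big).\tag{2}$$

Now choose $\eta$ so that $\sigma$ is transverse to $0$. Since $\sigma$ is proper, $Z=\sigma^{-1}(0)/S_4$ is a closed manifold of dimension $8+3-9=2$. Define
$$\gamma:Z\times S^1\to SO_3,\qquad \gamma(x,g,t)=g\,B(x,t)^{-1}.$$
By (2), the orbits of zeros of $\Phi_h$ correspond bijectively to the points of $\gamma^{-1}(h)$. Moreover, $\Phi_h$ is transverse to $0$ exactly when $h$ is a regular value of $\gamma$. Indeed, both conditions say that the regular level sets $\{\sigma=0\}$ and $\{gB^{-1}=h\}$ meet transversally in $U\times SO_3\times S^1$.

Let $a$ generate $H^1(SO_3;\mathbb Z/2)$, so that $a^3$ generates $H^3(SO_3;\mathbb Z/2)$. Choosing a regular value $h$, we obtain
$$\deg[A_ic_i]=\#\gamma^{-1}(h)=\big\langle(\gamma^*a)^3,[Z\times S^1]\big\rangle\pmod 2 .$$
Since $B$ lifts to $S^3$, the class $\gamma^*a$ vanishes on every circle $\{z\}\times S^1$. By the Künneth formula it is pulled back from the surface $Z$, so its cube is zero. This proves Proposition 3 and Theorem 1. ∎

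## 3. Other 3-manifolds

By pushing off the boundary, we may assume $\partial M=\emptyset$. A *formal loop* $(f,\varphi)$ is a loop of maps $f_t:F\to M$, not necessarily immersions, with a smooth family of injective linear maps $\varphi_{p,t}:T_pF\to T_{f_t(p)}M$. We first extend $q$ to formal loops.

### 3.1. The count for formal loops

Embed $F\subset\mathbb R^k$ and $M\subset\mathbb R^m$. Extend linear maps on $T_pF$ to $\mathbb R^k$ by zero on the normal space. Put
$$n_{ij}=f_t(x_i)-f_t(x_j)+(\varphi-df)_{x_i,t}(x_i-x_j),$$
$$b_i=\sum_{j\neq i}\frac{n_{ij}}{|x_i-x_j|^2},\qquad y=[f_t(x_i)].$$
Since $n_{ij}=\varphi_{x_i,t}(x_i-x_j)+O(|x_i-x_j|^2)$, identity (1) becomes
$$\langle b,w\rangle=\sum_{i<j}\frac{\langle n_{ij},w_i-w_j\rangle}{|x_i-x_j|^2}+O(|w|).\tag{3}$$

Work on the set $\{|y|\le\varepsilon\}\subset F^4\times S^1$, with $\varepsilon$ small. Let $z\in M$ be the point nearest to the mean of the $f_t(x_i)$. Orthogonal projection to $T_zM$ is a chart of $M$ on a neighbourhood containing these four points. Let $\Pi$ be the orthogonal projection onto the 9-dimensional space $\{w\in(T_zM)^4:\sum w_i=0\}$. Then $\Pi y=0$ only where $y=0$. For $x\in X$, consider the equivariant section
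$$\Psi=\Pi(b+Ry).$$
Two estimates control its zeros.

- *$|\Pi b|\to\infty$ at collisions.* If $x\to p\in F^4\setminus X$, apply (3) to $w=\Pi\big((\varphi_{p_i,t}(x_i-p_i))_i\big)$, which tends to $0$. The terms with $p_i=p_j$ eventually exceed a positive constant, since $\varphi$ followed by projection to $T_zM$ is injective. All other terms tend to $0$.
- *$\langle\Psi,\Pi y\rangle\ge R|\Pi y|^2-C$.* This follows from (3) with $w=\Pi y$.

For large $R$, the zeros thus form a compact subset of $X\times S^1$ on which $|y|$ is as small as we wish. Let $Q(f,\varphi)\in\mathbb Z/2$ count their orbits after a small transverse equivariant perturbation.

The estimates are uniform in compact families and persist under bounded changes of $b$. So $Q$ is unaffected by such changes, is independent of small $\varepsilon$ and large $R$, and is invariant under homotopies of formal loops. It is also independent of the Euclidean embeddings, because any two embeddings $e_0,e_1$ are joined by the embeddings $((1-s)e_0,se_1)$. In particular, $M$ may be replaced by any neighbourhood of the image of $f$.

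Wherever $\varphi=df$ at all four points, we have
$$\Psi=(L+R)\,\Pi y,\tag{4}$$
so the zeros there are exactly the quadruple points. Hence $Q(f,df)=q(f)$ for generic loops of immersions. Also, $Q$ is additive under concatenation of formal loops based at $(f_0,df_0)$ with $f_0$ self-transverse, since there are no zeros at the junction.

**Lemma 5.** *Suppose $F$ and $M$ are orientable, $f_t=f_0$ is a fixed embedding, and $\varphi=df_0$ at $t=0$. Then $Q(f,\varphi)=0$.*

*Proof.* For small $\varepsilon$ the four points lie in one component, so we may take $F$ connected. A tubular neighbourhood of $f_0(F)$ is $F\times\mathbb R$, which embeds in $\mathbb R^3$, so we may take $M=\mathbb R^m=\mathbb R^3$. Then $\Psi$ is defined, and the estimates hold, on all of $X\times S^1$. Write $\varphi=A\,df_0$ as in Step 2. The difference $\Psi-[A(x_i,t)c_i]$ is bounded, and Proposition 3 applies. ∎

### 3.2. Proof of Theorem 2(a)

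A formal loop is a section of a bundle over $F\times S^1$ whose fibre is the space $V$ of tangent 2-frames of $M$. The fibre of $V\to M$ is homotopy equivalent to $SO_3$. Hence $\pi_2V=0$ and $\pi_3SO_3\to\pi_3V$ is onto.

Let $D$ be the union of the stationary discs. The sections $(f,df)$ and $(f_0,df_0)$ agree on $(F\times\{0\})\cup(D\times S^1)$. Choose a small disc in each component of $F$, missing $D$ and the multiple points of $f_0$, and call their union $E$.

The complement of $E$ deformation retracts onto $D$ together with some arcs. Since $\pi_2V=0$, we can deform the first section, relative to $t=0$, to agree with the second outside $E\times S^1$. On each disc the remaining difference lies in $\pi_3V$, and so comes from $\pi_3SO_3$. We may therefore assume that $f_t=f_0$, and that $\varphi=df_0$ at $t=0$ and outside a compact subset of the interior of $E$.

By (4), every zero of $\Psi$ has some $x_i$ in that compact subset. For small $\varepsilon$, all four points then lie in the same disc of $E$. Thus $Q$ is a sum of contributions of the discs. Each contribution is independent of the Euclidean embeddings, as above, and depends only on $\varphi$ over that disc and on a small ball around its image. Identify this ball and disc with a piece of $(\mathbb R^3,S^2)$, and extend $\varphi$ to $S^2$ by the differential of the inclusion. There the disc contributes the whole count, which is zero by Lemma 5. ∎

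### 3.3. Proof of Theorem 2(b)

We follow Nowik's plan of first compressing $F$ and then removing the motion of base points. The compression argument below is different from his. The base point argument is his, and is included for completeness.

By the sphere theorem $\pi_2M=0$, so $M$ is aspherical. Our loop is freely homotopic to one based at an embedding. It therefore suffices to prove $Q(f,\varphi)=0$ for every formal loop based at the inclusion of an orientable surface $F\subset M$ and its differential.

**Compression.** Suppose $F$ has a compressing disc. Let $Y\subset M$ be the union of a collar of $F$ and the corresponding 2-handle. Then $\partial Y=F\sqcup F'$, where $F'$ is the compressed surface. By orientability, $\varphi$ extends along $F$ to orientation-preserving isomorphisms $TY\to TM$. The formal loop then extends over $Y$, starting at the inclusion, since the only obstruction lies in $\pi_2V=0$.

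Take a Morse function $Y\to[0,1]$ with one critical point and with $F,F'$ as its end levels. Quadruples of distinct points on a common level form a 9-manifold, because at most one of the four points is critical. Its boundary consists of the configuration spaces of $F$ and $F'$. The definition of $\Psi$ and both estimates apply with $Y$ in place of $F$. On the boundary we recover the maps $b$ of $F$ and $F'$ up to bounded terms. After perturbation, the zeros form a compact 1-dimensional cobordism, so $F$ and $F'$ have the same $Q$.

After finitely many compressions, the loop theorem lets us assume that every component of $F$ is $\pi_1$-injective.

**Base points.** The *track* of a component $S$ is the homotopy class of $t\mapsto f_t(p)$, for a base point $p\in S$.

*Claim. The track of $S$ is also the track of a loop of immersions of $S$ that starts at the inclusion and is at most two-to-one at all times.*

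Grant the claim, and run these loops one component at a time. The resulting loop has multiplicity at most three, so it has $Q=0$ by (4). Concatenating with its reverse, we may assume that all tracks are trivial. Since $\pi_2M=\pi_3M=0$, the loop of maps $f$ is then homotopic to the constant loop, relative to $t=0$. The maps $\varphi$ follow by homotopy lifting, and Lemma 5 finishes the proof.

*Proof of the claim.* A sphere bounds a ball. Shrink the ball, carry it around the track, and expand it again. Orientability lets it return with its original parametrization.

For positive genus we use four standard facts.

1. Covers of orientable irreducible 3-manifolds are irreducible [MSY].
2. In an orientable irreducible 3-manifold, two disjoint homotopic closed orientable $\pi_1$-injective surfaces of positive genus cobound a product [W, §5].
3. A finite disjoint family of such surfaces in $S\times[0,1]$ is isotopic to a family of levels [W, §3].
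4. Homotopic diffeomorphisms of a closed orientable surface are isotopic [FM, §1.4].

Let $\hat M$ be the cover with group $\pi_1S$. The homotopy $f_t|_S$ lifts to a homotopy between two lifts $\iota_0,\iota_1:S\to\hat M$ of the inclusion, both homotopy equivalences. We construct an isotopy from $\iota_0$ to $\iota_1$ whose projection is always at most two-to-one. If $\iota_0=\iota_1$, take the constant isotopy.

Otherwise their images are disjoint and cobound a product. The preimage of $S$ cuts this product into product slabs, each covering a component $N$ of $M$ cut along $S$. Suppose inductively that the first end of a slab maps with degree 1.

- If its two ends cover different boundary components of $N$, the slab and its second end have degree 1.
- If they cover the same boundary component, with degrees $1$ and $d$, the fundamental group of that component has index both $1+d$ and $(1+d)/d$ in $\pi_1N$. Hence $d=1$, and the slab has degree 2.

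So every level maps at most two-to-one. Slide $\iota_0$ through the levels, and use fact 4 to end at $\iota_1$.

The projected isotopy is a loop of immersions whose track differs from the required one by an element of $\pi_1S$. All tracks centralize $\pi_1S$, so this element is central in $\pi_1S$. It is trivial unless $S$ is a torus, in which case we correct it by a loop of translations of $S$. ∎
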